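# A short proof of the long-time estimates for the Kähler–Ricci flow on asymptotically conical expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Chen proved that the Kähler–Ricci flow starting from a symmetric perturbation of an asymptotically conical expander, sufficiently small at infinity, is immortal and stays comparable to the self-similar flow to all orders. We give a short proof based on one logarithmic cutoff and the maximum principle. It needs no smallness, and it uses the symmetry only to bound the growth of the initial potential. We also deduce Chen's theorems on limit sets, singular initial data and breathers.

## 1. Introduction

Let $(M,g,X)$ be a complete, connected, noncompact gradient Kähler–Ricci expander of complex dimension $n$, with Kähler form $\omega$. Thus $X$ is a real holomorphic gradient field and $\frac12\mathcal L_Xg=\operatorname{Ric}(g)+g$. We assume that it is *asymptotically conical* (AC), meaning that $|\nabla^k\operatorname{Rm}|=O(d_g(p,\cdot)^{-2-k})$ for all $k\ge0$.

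Let $\Phi_\lambda$ be the flow of $X$ at time $-\frac12\log\lambda$, and put $D_\lambda=\lambda\Phi_\lambda^*$. Then $\omega_t=D_t\omega$ solves the Kähler–Ricci flow $\partial_t\omega_t=-\operatorname{Ric}(\omega_t)$. We write $\nabla_t$ and $|\cdot|_t$ for its connection and norm.

By Conlon–Deruelle–Sun [CDS], there is a resolution $\pi:M\to\mathcal C$ of a Kähler cone $(\mathcal C,\omega_{\mathcal C})$ with vertex $o$ and radius function $r$. We put $E=\pi^{-1}(o)$, identify $M\setminus E$ with $\mathcal C\setminus\{o\}$, and set
$$\rho=\sqrt t+r .$$
For $p\in E$, in particular for any zero of $X$, the function $\rho$ is uniformly comparable to $\sqrt t+d_{\omega_t}(p,\cdot)$.

**Theorem 1.** *Let $\alpha=\omega+i\partial\bar\partial\psi$, with $\psi$ smooth and real, satisfy*
$$\alpha\ge\Lambda^{-1}\omega,\qquad (1+r)^k|\nabla_1^k\alpha|_1\le\Lambda_k\quad(k\ge0).\tag{1}$$
*Suppose that either $\mathcal L_{JX}\alpha=0$, or*
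$$|d\psi|_1\le\Lambda(1+r).\tag{2}$$
*Then Shi's Kähler–Ricci flow $\alpha_t$ with $\alpha_1=\alpha$ exists for all $t\ge1$, and*
$$C^{-1}\omega_t\le\alpha_t\le C\omega_t,\qquad \rho^k|\nabla_t^k\alpha_t|_t\le C_k\quad(k\ge0).\tag{3}$$
*The constants are independent of $t$. Under (2), they depend only on the soliton, $\Lambda$ and $(\Lambda_k)$.*

### Previous results

The main estimate of Chen [C3, Theorem A] is the case of Theorem 1 in which $\mathcal L_{JX}\alpha=0$ and, in addition, $e^{-a}\omega\le\alpha\le e^a\omega$ near infinity for a sufficiently small $a>0$. The flow called $\tilde g(t)$ there is our $\alpha_{t+1}$.

Earlier, Chen [C2] had treated large $JX$-invariant perturbations under hypotheses that include $\frac12X\psi-\psi=O(1)$. That condition excludes the oscillation between scales studied in [C3]. Chau and Schnürer [CS] had proved a stability result for Cao's expanders.

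The only previous proof of [C3, Theorem A] that I know is the original one. It builds on Chen–Hallgren–Lavoyer [CHL] and has five stages:

1. Perelman's pseudolocality theorem controls an exterior region. This requires smallness.
2. On the remaining region, the potential, its time derivative and $|X|^2$ are estimated along a normalized flow with a drift term.
3. Two further maximum principle arguments compare the Hamiltonians of $X$ for the two metrics. This requires smallness again.
4. That comparison feeds into the barrier-based $C^2$ estimate of [CHL].
5. The higher-order estimates of [CHL] are applied.

### What is new

We replace stages 1–4 by one global argument, Steps 2 and 3 of Section 3. We cut off $\psi$ slowly in the variable $\log(r^2/t)$. This gives a reference metric comparable to $\omega_t$, however large $\psi$ is. Relative to this metric, a single differential inequality bounds both the volume form and the trace. Stage 5 becomes a rescaling of the standard local regularity theorem.

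As a result, the smallness assumption disappears, and the symmetry can be replaced by (2). No result of [C1, C2, C3, CHL] is assumed. Section 4 derives [C3, Theorem B, Corollary D and Theorem F], the first two without their smallness assumptions. We do not revisit the universal initial data or the dynamical-systems formalism of [C3].

The individual tools are classical. Subtracting a multiple of the potential goes back to Aubin and Yau, and the Schwarz lemma computation to Yau [Y] and Song–Tian [ST]. Comparison with a given Type III flow was used on compact manifolds by Y. Zhang [Z] and Wondo–Zhang [WZ]. Cutoffs of growing potentials appear in Chau–Li–Tam [CLT]. The averaging argument and the identity in Step 1 also appear in [C2].

## 2. Standard tools

We write $\Delta_\gamma=\operatorname{tr}_\gamma i\partial\bar\partial$.

**The cone** [CDS, Theorem A]. The set $E$ is a compact proper analytic subset of $M$. On $M\setminus E$ we have $X=r\partial_r$, and
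$$|\nabla_{\mathcal C}^k(\omega-\omega_{\mathcal C})|_{\mathcal C}\le C_kr^{-2-k}\quad\text{on }\{r\ge1\}.$$
Consequently $r\circ\Phi_\lambda=r/\sqrt\lambda$ and $D_\lambda\omega_{\mathcal C}=\omega_{\mathcal C}$. Scaling gives the comparison of $\rho$ with $\sqrt t+d_{\omega_t}(p,\cdot)$ stated above, as well as
$$|\nabla_t^k\operatorname{Rm}(\omega_t)|_t\le C_k\rho^{-2-k}\ \text{ on }M,\qquad |\omega_t-\omega_{\mathcal C}|_{\mathcal C}\le Ct/r^2\ \text{ on }\{r^2\ge t\}.\tag{4}$$
It also shows that $\omega_t$ extends smoothly, with value $\omega_{\mathcal C}$ at $t=0$, to
$$\Omega=(M\times[0,\infty))\setminus(E\times\{0\}).$$

**Shi's flow** [S1, S2, CZ]. A complete Kähler metric of bounded curvature has a unique maximal Kähler–Ricci flow with curvature bounded on compact time intervals. On each such interval the metrics are uniformly equivalent. If the maximal time is finite, the curvature is unbounded as that time is approached.

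**Local regularity** ([SW, Corollary 1.2]; see also [CLT, Theorem 2.2]). Let $\gamma_s$, $0\le s\le\tau\le1$, be a Kähler–Ricci flow on the unit ball $B\subset\mathbb C^n$ with $N^{-1}\omega_{\rm euc}\le\gamma_s\le N\omega_{\rm euc}$. On $\frac12B$, the $k$-th derivatives of $\gamma_s$ are bounded in each of two ways:

- **(R1)** in terms of $n,k,N$ and a positive lower bound for $s$;
- **(R2)** for all $s$, in terms of $n,k,N$ and bounds for the derivatives of $\gamma_0$ on $B$.

**Maximum principle.** *Let $\gamma_t\ge c\,\omega$ be Kähler forms on $M$ for $t\in[t_0,t_1]$, with $c>0$. Let $Q$ be smooth and bounded, with $(\partial_t-\Delta_{\gamma_t})Q\le K$ for a constant $K$. Then $Q\le\sup Q(\cdot,t_0)+K(t-t_0)$.*

To see this, take a smooth $\hat r\ge0$ equal to $r$ on $\{r\ge1\}$, and take $N>\sup|\Delta_{\gamma_t}\hat r|$. The function $Q-Kt-\varepsilon(\hat r+Nt)$ attains its maximum and is a strict subsolution. The maximum therefore occurs at $t_0$. Now let $\varepsilon\to0$.

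**Two evolution inequalities.** Let $\alpha_t$ be any Kähler–Ricci flow on $M$, and put
$$\Box=\partial_t-\Delta_{\alpha_t},\qquad u=\log\frac{\alpha_t^n}{\omega_t^n},\qquad S=\operatorname{tr}_{\alpha_t}\omega_t .$$
With $C$ depending only on the soliton,
$$t\,\Box u\le C(1+S),\qquad t\,\Box\log S\le C(1+S).\tag{5}$$

We recall the computation. We have $i\partial\bar\partial u=\operatorname{Ric}(\omega_t)-\operatorname{Ric}(\alpha_t)$, so
$$\Box u=\operatorname{tr}_{\omega_t}\operatorname{Ric}(\omega_t)-\operatorname{tr}_{\alpha_t}\operatorname{Ric}(\omega_t).$$
Take $\alpha_t$-normal coordinates in which the matrix $g_{i\bar j}$ of $\omega_t$ is diagonal at the centre, with entries $\mu_i$. There
$$\Box S=\sum_{i,k}R_{i\bar ik\bar k}(\omega_t)-\operatorname{tr}_{\alpha_t}\operatorname{Ric}(\omega_t)-G,\qquad G=\sum_{i,j,k}\mu_j^{-1}|\partial_kg_{i\bar j}|^2 .$$
Cauchy–Schwarz gives $|\partial S|^2_{\alpha_t}\le SG$. Since $\Box\log S=S^{-1}\Box S+S^{-2}|\partial S|^2_{\alpha_t}$ and $|\operatorname{Rm}(\omega_t)|_t\le C/t$, both inequalities in (5) follow.

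## 3. Proof of Theorem 1

By (1) and (4), $\alpha$ is complete with bounded curvature. Let $[1,T)$ be the maximal interval of its flow. The positive constants $c,C$ below do not depend on $t$ or $T$.

### Step 1. Reduction to (2)

Suppose that $\mathcal L_{JX}\alpha=0$. The flow of the Killing field $JX$ preserves the compact set $E$. Its closure in the isometry group of $g$ is therefore a compact group, which preserves $J$, $\omega$ and $\alpha$. Averaging $\psi$ over this group, we may assume that $JX\psi=0$.

Write $2i\partial\bar\partial\psi=dd^c\psi$, where $d^c\psi=-d\psi\circ J$. Cartan's formula applied to $\mathcal L_{JX}d^c\psi=0$ gives
$$\mathcal L_Xd\psi=d(X\psi)=-2\,\iota_{JX}(\alpha-\omega).$$
On the cone, $\nabla^{\mathcal C}X=\mathrm{id}$, so the left side equals $\nabla^{\mathcal C}_{\partial_r}(r\,d\psi)$. By (1), the right side has norm at most $Cr$ on $\{r\ge1\}$. Integrating along rays from $\{r=1\}$ gives $r|d\psi|_{\mathcal C}\le Cr^2$ there.

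We may thus assume (2). After subtracting a constant so that $\psi$ vanishes at a point of $E$, we also have $|\psi|\le C(1+r)^2$.

### Step 2. A reference metric

Fix a smooth $\eta:\mathbb R\to[0,1]$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. For $L\ge1$ put
$$\chi_t=\eta\Big(\frac1L\log\frac{r^2}{t}\Big),\qquad \hat\omega_t=\omega_t+i\partial\bar\partial(\chi_t\psi),$$
with $\chi_t=0$ on $E$.

Let $t\ge1$. On $\{r^2\le e^Lt\}$ we have $\hat\omega_t=\omega_t$. On $\{r^2\ge e^Lt\}$ we have, in the cone metric and with $C$ independent of $L$,
$$r|d\chi_t|+r^2|\partial\bar\partial\chi_t|\le C/L,\qquad |\psi|+r|d\psi|\le Cr^2,\qquad |\omega_t-\omega|\le Ce^{-L}.$$
The last bound comes from (4). By the product rule, on this region,
$$\hat\omega_t=(1-\chi_t)\,\omega+\chi_t\,\alpha+O(1/L).\tag{6}$$

Both $\omega$ and $\alpha$ are uniformly equivalent to $\omega_t$ there. We can therefore fix $L$ so large that, on $M\times[1,\infty)$,
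$$2c\,\omega_t\le\hat\omega_t\le C\omega_t,\qquad |\psi\,\partial_t\chi_t|\le C.\tag{7}$$
The last inequality holds because $|\partial_t\chi_t|\le C/t$, and $r^2\le e^{2L}t$ on the support of $\partial_t\chi_t$.

### Step 3. Equivalence of the metrics

With $u$ and $S$ as in Section 2, define
$$v=(1-\chi_t)\psi+\int_1^tu\,ds .$$
Since $\partial_t(\alpha_t-\omega_t)=i\partial\bar\partial u$, we have
$$\alpha_t=\hat\omega_t+i\partial\bar\partial v,\qquad |\partial_tv-u|\le C,\qquad |v(\cdot,1)|\le C .$$
For each $T'<T$, the functions $u$, $\log S$ and $v$ are bounded on $M\times[1,T']$, so the maximum principle applies there.

First, (7) and the inequality $\log x\le x-1$ give
$$\partial_tv\le\log\frac{\alpha_t^n}{\hat\omega_t^n}+C\le\Delta_{\hat\omega_t}v+C .$$
Hence
$$v\le Ct.\tag{8}$$

Next, let $\mu_1,\dots,\mu_n$ be the eigenvalues of $\omega_t$ with respect to $\alpha_t$. Then $S=\sum\mu_i$ and $u=-\sum\log\mu_i$. For all $\mu>0$ we have $2c\mu-\log\mu\ge c\mu+|\log\mu|-C$. Together with (7), this gives
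$$\Box v=\partial_tv-n+\operatorname{tr}_{\alpha_t}\hat\omega_t\ \ge\ u+2cS-C\ \ge\ |u|+cS-C.\tag{9}$$

Now let $w$ be either $u$ or $\log S$. In both cases $w\le|u|+S$. By (5) and (9), for a large fixed constant $A$,
$$\Box(tw-Av)\le|u|+S+C(1+S)-A\big(|u|+cS-C\big)\le C'.$$
At $t=1$ the function $tw-Av$ is bounded, by (1) and the bound on $v(\cdot,1)$. The maximum principle and (8) give
$$tw\le Av+Ct\le C't .$$

Thus $\sum\mu_i\le C$ and $\prod\mu_i\ge C^{-1}$. Every $\mu_i$ is therefore bounded above and away from zero, that is,
$$C^{-1}\omega_t\le\alpha_t\le C\omega_t\qquad\text{on }M\times[1,T).\tag{10}$$

### Step 4. Derivatives and long-time existence

Fix $(x,t)\in M\times[1,T)$. Put $\lambda=1/\max\{t,r(x)^2\}$ and $y=\Phi_\lambda^{-1}(x)$. Consider the rescaled flow
$$\gamma_s=D_\lambda\alpha_{s/\lambda},\qquad s\in[\lambda,\lambda t]\subset(0,1].$$
Since $D_\lambda\omega_{s/\lambda}=\omega_s$, the bounds (10) and (1) become
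$$C^{-1}\omega_s\le\gamma_s\le C\omega_s,\qquad(\sqrt\lambda+r)^k|\nabla_\lambda^k\gamma_\lambda|_\lambda\le\Lambda_k .$$
The value of $\rho^k|\nabla_t^k\alpha_t|_t$ at $(x,t)$ equals the corresponding quantity for $\gamma$ at $(y,\lambda t)$, where $\rho\le2$. There are two cases.

- Suppose $r(x)^2\ge t$. Then $r(y)=1$. The metrics $\omega_s$ form a smooth family on the compact set $\{\frac12\le r\le2\}\times[0,1]$. Apply (R2) on $[\lambda,\lambda t]$.
- Suppose $r(x)^2<t$. Then $r(y)<1$ and $\lambda t=1$. The metrics $\omega_s$ form a smooth family on the compact set $\{r\le2\}\times[\frac12,1]$. Apply (R1) on $[\frac12,1]$ if $\lambda\le\frac12$, and (R2) on $[\lambda,1]$ otherwise.

In both cases a fixed finite collection of coordinate balls suffices, so the bounds do not depend on $(x,t)$. This proves (3) on $[1,T)$.

By (3) with $k\le2$ and by (4), the curvature of $\alpha_t$ is at most $C/t$. Hence $T=\infty$. $\qquad\blacksquare$

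## 4. Limit sets, singular data and breathers

Call a Kähler–Ricci flow $\beta_t$ *admissible* if it is smooth on $\Omega$ and satisfies (3) for all $t>0$. Its initial value $\beta_0$ is then a Kähler metric on $M\setminus E$ that is uniformly equivalent to $\omega_{\mathcal C}$. By (3) and (4),
$$|\nabla^k\operatorname{Rm}(\beta_t)|\le C_k\rho^{-2-k}.\tag{11}$$
In particular, admissible flows are of Type III.

For $\alpha$ as in Theorem 1, we define two limit sets as in [C3]:

- $\varkappa$ is the set of locally smooth limits on $M\times(0,\infty)$ of the flows $D_\lambda\alpha_{1+t/\lambda}$, along sequences $\lambda\to0$;
- $\kappa$ is the set of locally smooth limits on $M\setminus E$ of the metrics $D_\lambda\alpha$, along sequences $\lambda\to0$.

**Theorem 2** (compare [C3, Theorem B]). *The sets $\varkappa$ and $\kappa$ are nonempty. Every $\beta\in\varkappa$ is admissible, and $\beta\mapsto\beta_0$ is a bijection from $\varkappa$ to $\kappa$. Moreover, every admissible flow $\beta$ has the following properties.*

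*(a) The metric completion of $(M\setminus E,\beta_0)$ is homeomorphic to $\mathcal C$. For $p\in E$, the spaces $(M,d_{\beta_t},p)$ converge to this completion, based at $o$, in the pointed Gromov–Hausdorff sense as $t\to0$.*

*(b) If $\beta_0$ is a Kähler cone metric, then $\beta_t=D_t\beta_1$ and $(M,\beta_1,X)$ is an AC gradient expander. It is the only Kähler–Ricci expander on $M$ with vector field $X$ whose self-similar flow converges locally smoothly to $\beta_0$ on $M\setminus E$.*

We first prove a uniqueness lemma. It is a version of an argument in [C3, Section 6], without the symmetry and cohomological hypotheses.

**Lemma 3.** *Let $\beta_t,\beta'_t$ be Kähler–Ricci flows on $M\times(0,\infty)$, both uniformly equivalent to $\omega_t$. If $\beta'_t-\beta_t\to0$ locally uniformly on $M\setminus E$ as $t\to0$, then $\beta'=\beta$.*

*Proof.* The function $u=\log\big((\beta_t')^n/\beta_t^n\big)$ is bounded. So $w_t=\int_0^tu\,ds$ is continuous on $M$, and $|w_t|\le Ct$. Integrating the flow equations gives
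$$\beta'_t-\beta_t=i\partial\bar\partial w_t$$
as currents on $M\setminus E$.

A continuous function that is pluriharmonic off a proper analytic subset is pluriharmonic. Apply this to $w_t$ minus a local smooth potential for $\beta'_t-\beta_t$. It follows that $w_t$ is smooth and that the identity holds on all of $M$. Since $w_t=w_1+\int_1^tu\,ds$, the function $w$ is smooth on $M\times(0,\infty)$.

Now $\partial_tw=u\le\Delta_{\beta_t}w$. The maximum principle on $[\varepsilon,t]$ gives $w_t\le C\varepsilon$, so $w\le0$. Exchanging the two flows gives $w=0$. $\qquad\blacksquare$

*Proof of Theorem 2.* For $t\ge0$, the flows $D_\lambda\alpha_{1+t/\lambda}$ satisfy (3) relative to $\omega_{t+\lambda}$, with weight $\sqrt{t+\lambda}+r$ and constants independent of $\lambda$. For $\lambda\le1$ they are therefore uniformly positive and bounded in every $C^k$ on compact subsets of $\Omega$. Time derivatives are controlled by the flow equation.

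By Arzelà–Ascoli, every sequence $\lambda\to0$ has a subsequence along which these flows converge in $C^\infty_{\rm loc}(\Omega)$ to an admissible flow. The limit restricts to an element of $\varkappa$ on $\{t>0\}$ and to an element of $\kappa$ at $t=0$. Every element of either set arises in this way, by starting from a sequence that defines it. Lemma 3 gives injectivity.

*(a)* The first claim holds because $\beta_0$ is uniformly equivalent to $\omega_{\mathcal C}$. Write $d_t$ for the distance of $\beta_t$, and $d_0$ for the distance on the completion.

For $0\le t\le1$, the set $\{r\le\delta\}$ has $d_t$-diameter at most $C(\delta+\sqrt t)$. For $R\ge1$, minimizing paths between points of $\{r\le R\}$ have length at most $CR$ and stay in $\{r\le CR\}$.

Given such a path for $d_t$ or $d_0$, replace the part between its first and last visits to $\{r\le\delta\}$ by a shortest path for the other metric. The rest of the path lies in $\{\delta\le r\le CR\}$, where $\beta_t\to\beta_0$ uniformly. Hence
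$$\limsup_{t\to0}\ \sup_{r(x),\,r(y)\le R}\big|d_t(x,y)-d_0(\pi x,\pi y)\big|\le C\delta .$$
Let $\delta\to0$. The map $\pi$ is onto and $\pi(p)=o$. Also, $d_t$-balls of a fixed radius about $p$ lie in a fixed set $\{r\le R\}$. This proves the convergence.

*(b)* Let $r'$ be the radius function of $\beta_0$. As on any Kähler cone, $\beta_0=\frac i2\partial\bar\partial (r')^2$ and $\log r'$ is plurisubharmonic. Since $r'=d_0(o,\cdot)$, the function $\log(r'/r)$ is bounded.

The fields $X$ and $JX$ generate a holomorphic action of $\mathbb C$ on $M\setminus E$, and $\log r$ is harmonic along each orbit. So $\log(r'/r)$ pulls back to a bounded subharmonic function on $\mathbb C$, which must be constant. Thus $Xr'=r'$ and $JXr'=0$.

It follows that $\beta_0$ is invariant under every $D_\lambda$ and under the flow of $JX$. Lemma 3 then gives $\beta_t=D_\lambda\beta_{t/\lambda}$ and $\mathcal L_{JX}\beta_t=0$. In particular $\beta_t=D_t\beta_1$, so $(M,\beta_1,X)$ is an expander. It is AC by (11).

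The one-form dual to $X$ is $-\iota_{JX}\beta_1$, which is closed, so locally $X=\nabla f$. Hamilton's soliton identity says that $|X|^2+\operatorname{scal}-2f$ is locally constant, where $\operatorname{scal}$ is the Riemannian scalar curvature. Hence $X$ is globally the gradient of $\frac12(|X|^2+\operatorname{scal})$.

Finally, let $\beta'_t=D_t\beta'_1$ be another self-similar flow converging to $\beta_0$. By compactness it is uniformly equivalent to $\omega_t$ on $\{r=1\}\times(0,1]$ and on $\{r\le1\}\times\{1\}$. By scaling, it is so everywhere. Lemma 3 gives $\beta'=\beta$. $\qquad\blacksquare$

**Theorem 4** (compare [C3, Corollary D and Theorem F]).

*(a) Let $\sigma=\omega_{\mathcal C}+i\partial\bar\partial\psi$ on $M\setminus E$. Suppose that $\sigma\ge\Lambda^{-1}\omega_{\mathcal C}$ and $|\nabla_{\mathcal C}^k\psi|_{\mathcal C}\le\Lambda_kr^{2-k}$ for all $k\ge0$. Then there is exactly one admissible flow with $\beta_0=\sigma$.*

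*(b) For each $\lambda>1$ there are infinitely many admissible flows that satisfy $D_\lambda\beta_{t/\lambda}=\beta_t$ and are not Ricci soliton flows.*

*Proof.* *(a)* The hypotheses are unchanged when $\psi$ is replaced by $D_{1/\lambda}\psi$. With $\chi_t$ as in Step 2, put
$$\alpha^{\lambda}=\omega+i\partial\bar\partial(\chi_1D_{1/\lambda}\psi).$$
As in (6), on the support of $\chi_1$ this equals
$$(1-\chi_1)\,\omega_{\mathcal C}+\chi_1D_{1/\lambda}\sigma+O(1/L).$$
For a large fixed $L$, the forms $\alpha^\lambda$ therefore satisfy (1) and (2) uniformly in $\lambda$. Moreover, as $\lambda\to0$,
$$D_\lambda\alpha^\lambda=\omega_\lambda+i\partial\bar\partial(\chi_\lambda\psi)\longrightarrow\sigma$$
locally smoothly on $M\setminus E$.

Apply Theorem 1 to each $\alpha^\lambda$, and then the compactness argument from the proof of Theorem 2 to the flows $D_\lambda\alpha^\lambda_{1+t/\lambda}$. This gives an admissible flow starting from $\sigma$. It is unique by Lemma 3.

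*(b)* As in Topping [T] and Chen [C3], we use periodic initial data and uniqueness. Fix $r_0\in(1,\sqrt\lambda)$ and $\zeta\in C_c^\infty(\mathbb R)$ with $\zeta(s)=s^4$ near $0$. For small $\varepsilon>0$ put
$$\psi_\varepsilon=\varepsilon^3\zeta\big((r-r_0)/\varepsilon\big)\quad\text{on }\mathcal A=\{1\le r\le\sqrt\lambda\}.$$
This function vanishes near $\partial\mathcal A$. Extend it to $M\setminus E$ by requiring $D_\lambda\psi_\varepsilon=\psi_\varepsilon$.

Then $\sigma_\varepsilon=\omega_{\mathcal C}+i\partial\bar\partial\psi_\varepsilon=\omega_{\mathcal C}+O(\varepsilon)$ satisfies the hypotheses of (a). Since $D_\lambda\sigma_\varepsilon=\sigma_\varepsilon$, Lemma 3 shows that its flow satisfies $D_\lambda\beta_{t/\lambda}=\beta_t$.

Along $\{r=r_0\}$, the metrics $\sigma_\varepsilon$ and $\omega_{\mathcal C}$ have the same $1$-jet. Their curvature tensors differ there by $-24\varepsilon^{-1}r_ir_{\bar j}r_kr_{\bar l}$. Hence $\max_{\mathcal A}|\operatorname{Rm}(\sigma_\varepsilon)|\to\infty$ as $\varepsilon\to0$, while the curvature on $\partial\mathcal A$ is independent of $\varepsilon$. We thus obtain infinitely many distinct flows for which $|\operatorname{Rm}(\sigma_\varepsilon)|^2$ has a positive local maximum.

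Let $h_t$ be the Riemannian metric of one of these flows. Suppose it is a soliton flow, $h_t=(a+bt)\Psi_t^*h$. The relation
$$\sup|\operatorname{Rm}(h_{\lambda t})|=\lambda^{-1}\sup|\operatorname{Rm}(h_t)|\not\equiv0$$
forces $a=0$. So $\frac12\mathcal L_Yh_t=h_t+t\operatorname{Ric}(h_t)$ for a fixed vector field $Y$, which need not be holomorphic or gradient.

Letting $t\to0$ gives $\mathcal L_Yh_0=2h_0$ on $M\setminus E$. Therefore
$$Y|\operatorname{Rm}(h_0)|^2=-4|\operatorname{Rm}(h_0)|^2,$$
which is impossible at a positive local maximum. $\qquad\blacksquare$

## References

- **[C1]** L. Chen, *Uniqueness of asymptotically conical Kähler–Ricci flow*, arXiv:2505.00167.
- **[C2]** L. Chen, *Stability of asymptotically conical gradient Kähler–Ricci expanders*, arXiv:2510.06850.
- **[C3]** L. Chen, *Asymptotic profiles and non-trivial breathers in Kähler–Ricci flow*, arXiv:2606.08837.
- **[CDS]** R. J. Conlon, A. Deruelle, S. Sun, *Classification results for expanding and shrinking gradient Kähler–Ricci solitons*, Geom. Topol. 28 (2024).
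- **[CHL]** L. Chen, M. Hallgren, L. Lavoyer, *Expanding soliton models for Kähler–Ricci flow near conical singularities*, arXiv:2604.04223.
- **[CLT]** A. Chau, K.-F. Li, L.-F. Tam, *Deforming complete Hermitian metrics with unbounded curvature*, Asian J. Math. 20 (2016); arXiv:1402.6722.
- **[CS]** A. Chau, O. C. Schnürer, *Stability of gradient Kähler–Ricci solitons*, Comm. Anal. Geom. 13 (2005).
- **[CZ]** B.-L. Chen, X.-P. Zhu, *Uniqueness of the Ricci flow on complete noncompact manifolds*, J. Differential Geom. 74 (2006).
- **[S1]** W.-X. Shi, *Deforming the metric on complete Riemannian manifolds*, J. Differential Geom. 30 (1989).
- **[S2]** W.-X. Shi, *Ricci flow and the uniformization on complete noncompact Kähler manifolds*, J. Differential Geom. 45 (1997).
- **[ST]** J. Song, G. Tian, *The Kähler–Ricci flow on surfaces of positive Kodaira dimension*, Invent. Math. 170 (2007).
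- **[SW]** M. Sherman, B. Weinkove, *Interior derivative estimates for the Kähler–Ricci flow*, Pacific J. Math. 257 (2012); arXiv:1107.1853.
- **[T]** P. M. Topping, *Nontrivial breathers for Ricci flow*, arXiv:2107.14676.
- **[WZ]** H. Wondo, Z. Zhang, *Independence of singularity type for numerically effective Kähler–Ricci flows*, arXiv:2308.12527.
- **[Y]** S.-T. Yau, *A general Schwarz lemma for Kähler manifolds*, Amer. J. Math. 100 (1978).
- **[Z]** Y. Zhang, *Infinite-time singularity type of the Kähler–Ricci flow*, arXiv:1706.07743.
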